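\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\es}{\mathfrak{es}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\UZ}{\mathcal{UZ}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\EX}{\mathcal{EX}}
\newcommand{\ES}{\mathcal{ES}}
\DeclareMathOperator{\gr}{gr}
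\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\grFrob}{grFrob}
\DeclareMathOperator{\Mat}{Mat}

\title[A short proof of the extended shadow basis theorem]{A short proof of the extended shadow basis theorem via a bijection on rook placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\UZ_{n,m,r}$ be the locus of $n\times m$ rook placement matrices with at least $r$ rooks. Liu and Zhu found the defining ideal, the standard monomial basis, and the graded $\symm_n\times\symm_m$-module structure of its orbit harmonics ring. We give a short, self-contained proof of all three results. The main observation is that their extended shadow map is one permutation of the set of all rook placements, independent of $r$, and that it sends each placement outside the locus to an initial monomial of the ideal. The proof uses no Schensted correspondence, no induction on the board, and no Schur function identity.
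\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ZZZ$ be a finite subset of $\CC^N$, and let $\II(\ZZZ)\subseteq\CC[\xxx_N]=\CC[x_1,\dots,x_N]$ be the ideal of polynomials vanishing on it. Taking top-degree forms produces a homogeneous ideal $\gr\II(\ZZZ)$, and \emph{orbit harmonics} studies $\ZZZ$ through the graded ring
\begin{equation}
R(\ZZZ):=\CC[\xxx_N]/\gr\II(\ZZZ).
\end{equation}
The idea originates with Kostant~\cite{Kostant}. It has since been used for Springer fibers~\cite{GP}, in Macdonald theory~\cite{HRS}, and in Ehrhart theory~\cite{RR}.

Rhoades~\cite{Rhoades} brought the method to loci of matrices. He showed that the standard monomials for the permutation matrices are given by Viennot's shadow lines~\cite{Viennot}. Later papers treat colored permutations~\cite{Liu}, involutions~\cite{LMRZ}, contingency tables~\cite{OR}, and derangements~\cite{LLR}.

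Our subject is the locus of Liu and Zhu~\cite{LZ}. Write $[n]=\{1,\dots,n\}$. A \emph{rook placement} is a subset of the board $[n]\times[m]$ in which no two elements agree in either coordinate. We identify it with its $0,1$-matrix. Let $\ZZZ_{n,m}$ be the set of all rook placements, and for $0\le r\le\min\{n,m\}$ put
\[
\UZ_{n,m,r}:=\{\RRR\in\ZZZ_{n,m}:|\RRR|\ge r\}\subseteq\Mat_{n\times m}(\CC).
\]
We reprove the main results of~\cite{LZ} for all $n,m,r$:
\begin{itemize}
\item The ideal $\gr\II(\UZ_{n,m,r})$ has the generators listed in Definition~\ref{def:ideal} (Theorem~\ref{thm:basis}).
\item For every diagonal order, its standard monomials are the extended shadow monomials $\es(\RRR)$ with $\RRR\in\UZ_{n,m,r}$ (Theorem~\ref{thm:basis}).
\item Each graded piece of $R(\UZ_{n,m,r})$ is an explicit truncation of a permutation module for $\symm_n\times\symm_m$ (Theorem~\ref{thm:module}).
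\end{itemize}

The original proof has three long steps, and we avoid each of them. First, relations in the ideal are obtained there by induction on $n$, using an auxiliary ideal and smaller boards \cite[Def.~3.6--Cor.~3.9]{LZ}. We obtain them by expanding one product.

Second, extended shadow sets are characterized there by a ballot condition on a second round of shadow lines. This rests on Viennot's theorem and the inverse of the Schensted correspondence \cite[Prop.~4.5]{LZ}. We need no such criterion. The extended shadow map does not depend on $r$, and it permutes $\ZZZ_{n,m}$ because shadow lines do not cross. The monomials to be eliminated are therefore the $\es(\RRR)$ with $|\RRR|<r$. The lines that define such a monomial also display a relation that eliminates it.

Third, the module structure is found there by proving an upper bound and forcing equality with the basis theorem and a Schur function identity \cite[Lem.~5.1--Cor.~5.3]{LZ}. We identify the ideal in each degree directly, as a span of invariant vectors.

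Several ingredients are borrowed. The final dimension count, and the choice of a chain together with empty columns as the set to symmetrize, follow~\cite{Rhoades,LZ}. The case $n=m=r$ of Lemma~\ref{lem:rectangle} is \cite[Lem.~3.1]{Rhoades}, whose inductive proof also ends with the pigeonhole principle. The bijectivity in Proposition~\ref{prop:bijection} is noted in \cite[Rem.~4.13]{LZ} as a consequence of the results there, whereas we prove it directly and start from it. That shadow lines can be rebuilt from their northeast corners is a classical idea~\cite{Viennot}; with boundary points added, it is the time reversal of Hammersley's process~\cite{CG}.

Another approach is available through the work of Oh and Rhoades~\cite{OR}, since adding a border row and column identifies $\UZ_{n,m,r}$ with the contingency tables of margins $(m-r,1^n)$ and $(n-r,1^m)$. Their proofs use RSK, Lefschetz theory, inverse systems, and polarization operators. We use only the textbook facts in Section~\ref{sec:background}.

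Section~\ref{sec:ideal} constructs the relations. Section~\ref{sec:basis} proves the basis theorem. Section~\ref{sec:module} finds the module structure, and Section~\ref{sec:conclusion} records some by-products.

\section{Background}\label{sec:background}

\subsection{Gr\"obner theory}
Fix a monomial order on $\CC[\xxx_N]$. The \emph{initial monomial} of a nonzero polynomial is the largest monomial occurring in it. A monomial is \emph{standard} for an ideal $I$ if it is not the initial monomial of any nonzero element of $I$. The standard monomials descend to a basis of $\CC[\xxx_N]/I$; see~\cite{CLO}.

\subsection{Orbit harmonics}
The ideal $\gr I$ is generated by the top-degree homogeneous components of the nonzero elements of $I$. For a finite locus $\ZZZ$, the ring $R(\ZZZ)$ is the associated graded ring of the functions on $\ZZZ$, filtered by degree. Hence
\begin{equation}\label{eq:dimension}
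\dim R(\ZZZ)=|\ZZZ|.
\end{equation}

\subsection{Representation theory}
The irreducible $\symm_n\times\symm_m$-modules are the $V^\lambda\otimes V^\nu$ with $\lambda\vdash n$ and $\nu\vdash m$. The \emph{Frobenius image} is the additive map with $\Frob(V^\lambda)=s_\lambda$ and $\Frob(V^\lambda\otimes V^\nu)=s_\lambda\otimes s_\nu$, where $s_\lambda$ is a Schur function. For a graded module put $\grFrob(V;q)=\sum_d q^d\Frob(V_d)$. The operator $\{-\}_{\lambda_1\le p}$ keeps the terms $s_\lambda\otimes s_\nu$ with both $\lambda_1\le p$ and $\nu_1\le p$.

For $S\subseteq[n]$, let $\symm_S\subseteq\symm_n$ be the subgroup fixing everything outside $S$. We use three facts from~\cite{Sagan}.
\begin{enumerate}
\item[(R1)] $V^\lambda$ has a nonzero $\symm_S$-fixed vector if and only if $\lambda_1\ge|S|$. This is a case of the branching rule.
\item[(R2)] Under left and right multiplication, $\CC[\symm_d]\cong\bigoplus_{\mu\vdash d}V^\mu\otimes V^\mu$.
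\item[(R3)] Inducing $V^\mu$ from $\symm_d\times\symm_{n-d}$ to $\symm_n$, with $\symm_{n-d}$ acting trivially, gives Frobenius image $s_\mu h_{n-d}$, where $h_a=s_{(a)}$.
\end{enumerate}

\section{The ideal $I_{n,m,r}$ and its relations}\label{sec:ideal}

Fix $n,m\ge1$ and $0\le r\le\min\{n,m\}$. We draw the board in Cartesian coordinates, so that $(i,j)$ lies in \emph{column} $i$ and \emph{row} $j$. Thus $\symm_n$ permutes columns and $\symm_m$ permutes rows. All our definitions are symmetric under exchanging the two coordinates together with $n$ and $m$, so every statement about columns has a counterpart for rows.

In the ring $\CC[\xxx_{n\times m}]=\CC[x_{i,j}:i\in[n],\,j\in[m]]$, set
\[
X_i:=\sum_{j=1}^m x_{i,j},\qquad Y_j:=\sum_{i=1}^n x_{i,j},\qquad \mmm(\DDD):=\prod_{(i,j)\in\DDD}x_{i,j}\quad(\DDD\in\ZZZ_{n,m}).
\]

\begin{definition}[{\cite[Def.~3.1]{LZ}}]\label{def:ideal}
The ideal $I_{n,m,r}\subseteq\CC[\xxx_{n\times m}]$ has the following generators:
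\begin{itemize}
\item all $x_{i,j}x_{i,j'}$ and all $x_{i,j}x_{i',j}$, squares included;
\item $\prod_{i\in A}X_i$ for $A\subseteq[n]$ with $|A|=n-r+1$;
\item $\prod_{j\in B}Y_j$ for $B\subseteq[m]$ with $|B|=m-r+1$.
\end{itemize}
\end{definition}

The generators in the first item generate a monomial ideal $I_{n,m}$. The monomials outside $I_{n,m}$ are exactly the $\mmm(\DDD)$ with $\DDD\in\ZZZ_{n,m}$.

\begin{lemma}\label{lem:rectangle}
If $A\subseteq[n]$ and $B\subseteq[m]$ satisfy $|A|+|B|>n+m-r$, then
\[
\prod_{j\in B}\sum_{i\in A}x_{i,j}\in I_{n,m,r}.
\]
\end{lemma}

\begin{proof}
Write the product as $\prod_{j\in B}\bigl(Y_j-\sum_{i\notin A}x_{i,j}\bigr)$ and expand, keeping each $Y_j$ intact. Every term has $|B|>(m-r)+(n-|A|)$ factors. So it contains more than $m-r$ distinct $Y_j$, or more than $n-|A|$ variables from the columns outside $A$. In the second case two of these variables share a column. In both cases the term is a multiple of a generator.
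\end{proof}

Up to a scalar, the next relations are those of \cite[Cor.~3.9]{LZ}.

\begin{corollary}\label{cor:orbit}
If $\DDD\in\ZZZ_{n,m}$ and $S\subseteq[n]$ satisfy $|S|+|\DDD|>n+m-r$, then $I_{n,m,r}$ contains the orbit sum
\[
f_{S,\DDD}:=\sum_{\DDD'\in\symm_S\cdot\DDD}\mmm(\DDD').
\]
\end{corollary}

\begin{proof}
Let $\EEE$ consist of the rooks of $\DDD$ in columns outside $S$. Let $A$ be the union of $S$ and the columns of $\EEE$, and let $B$ be the set of rows of $\DDD\setminus\EEE$. Then $|A|+|B|=|S|+|\DDD|$. Moreover
\[
f_{S,\DDD}=\mmm(\EEE)\sum_{\varphi:B\hookrightarrow S}\ \prod_{j\in B}x_{\varphi(j),j}
\equiv\mmm(\EEE)\prod_{j\in B}\sum_{i\in A}x_{i,j}\pmod{I_{n,m}},
\]
because each additional term on the right repeats a column. Now apply Lemma~\ref{lem:rectangle}.
\end{proof}

\section{Standard monomial basis and Hilbert series}\label{sec:basis}

\subsection{Shadow lines}
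Write $(a,b)\prec(a',b')$ if $a<a'$ and $b<b'$. A \emph{chain} is a set totally ordered by $\prec$. Let $P\subseteq\ZZ^2$ be a finite set with no two points in a common row or column, and let $\lis(P)$ be the largest size of a chain in $P$.

The \emph{shadow} of $(a,b)$ is the quadrant $[a,\infty)\times[b,\infty)$. List the minimal points of $P$ as $(a_1,b_1),\dots,(a_s,b_s)$, with $a_1<\dots<a_s$ and hence $b_1>\dots>b_s$. The union of their shadows is bounded by the staircase
\begin{equation}\label{eq:staircase}
(a_1,\infty)\to(a_1,b_1)\to(a_2,b_1)\to(a_2,b_2)\to\dots\to(a_s,b_s)\to(\infty,b_s),
\end{equation}
called the first \emph{shadow line} $L_1$. A point outside this union is \emph{below} $L_1$. By the \emph{corners} of $L_1$ we mean only its $s-1$ northeast corners $(a_{u+1},b_u)$. Deleting the minimal points and repeating until none remain gives the shadow lines $L_1,\dots,L_\ell$. The \emph{shadow set} $\SSS(P)$ is the set of all their corners. Three properties follow from the definition.
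\begin{enumerate}
\item[(S1)] Each point of $P$ on $L_{u+1}$ is strictly northeast of a point of $P$ on $L_u$. Hence the lines are disjoint and $L_u$ is below $L_{u+1}$. As $u$ grows, the vertical rays move strictly right and the horizontal rays move strictly up.
\item[(S2)] The lines consist of a north \emph{arm} and an east arm from each point of $P$, and each corner ends one arm of each kind. Hence $\SSS(P)$ has at most one point in each row and column. A north arm ends at the point of $\SSS(P)$ in its column if there is one, and is a ray otherwise. The same holds for east arms and rows.
\item[(S3)] Each line has one corner fewer than it has points of $P$, so $|\SSS(P)|=|P|-\ell$. Also $\ell=\lis(P)$, since a chain in $P$ meets each line at most once, and by (S1) some chain meets them all.
\end{enumerate}

\subsection{The extended shadow bijection}
Let $\RRR\in\ZZZ_{n,m}$ have $k$ rooks, empty columns $c_1<\dots<c_{n-k}$, and empty rows $e_1<\dots<e_{m-k}$. Fill the empty columns by a chain under the board and the empty rows by a chain to its left:
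\[
\widehat\RRR:=\RRR\cup\{(c_u,\,u-(n-k)):1\le u\le n-k\}\cup\{(u-(m-k),\,e_u):1\le u\le m-k\}.
\]
This set has $n+m-k$ points, and each has a positive coordinate.

\begin{definition}\label{def:es}
The \emph{extended shadow set} of $\RRR\in\ZZZ_{n,m}$ is $\ES(\RRR):=\SSS(\widehat\RRR)$. Its \emph{extended shadow monomial} is $\es(\RRR):=\mmm(\ES(\RRR))$.
\end{definition}

This definition does not mention $r$, but it agrees with that of \cite[Sec.~4.2]{LZ} whenever $k\ge r$. Liu and Zhu take the shadow set of an \emph{extended permutation} $\EX(\RRR)\in\symm_{n+m-r}$. Its diagram is $\widehat\RRR$ together with a chain of $k-r$ points southwest of all of $\widehat\RRR$, and their barred indices are our nonpositive coordinates. Each of these extra points makes a shadow line of its own with no corner. Thus $\SSS(\EX(\RRR))=\SSS(\widehat\RRR)$. Figure~\ref{fig:example} shows their running example.

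\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52]
\fill[gray!15] (0.5,0.5) rectangle (8.5,6.5);
\draw[gray!50,very thin] (-1,-3) grid (8,6);
\draw[blue,thick] (-1,7)--(-1,1)--(1,1)--(1,-3)--(9,-3);
\draw[blue,thick] (0,7)--(0,6)--(2,6)--(2,3)--(4,3)--(4,-2)--(9,-2);
\draw[blue,thick] (3,7)--(3,4)--(5,4)--(5,2)--(6,2)--(6,-1)--(9,-1);
\draw[blue,thick] (7,7)--(7,0)--(9,0);
\draw[blue,thick] (8,7)--(8,5)--(9,5);
\draw[red,thick,dashed] (0,0)--(1,1)--(4,3)--(5,4);
\foreach \x/\y in {2/3,3/4,5/2,8/5,-1/1,0/6,1/-3,4/-2,6/-1,7/0}
  {\fill (\x,\y) circle (0.15);}
\foreach \x/\y in {1/1,2/6,4/3,5/4,6/2}
  {\draw[red,thick,fill=white] (\x,\y) circle (0.17);}
\foreach \x in {1,...,8} {\node at (\x,-3.6) {\tiny $\x$};}
\foreach \y in {1,...,6} {\node at (-1.6,\y) {\tiny $\y$};}
\foreach \u/\y in {1/-3,2/-2,3/-1,4/0,5/5} {\node at (9.7,\y) {\small $L_{\u}$};}
\end{tikzpicture}
\caption{The placement $\RRR=\{(2,3),(3,4),(5,2),(8,5)\}$ on the shaded $8\times6$ board. Solid dots form $\widehat\RRR$ and open dots form $\ES(\RRR)$. The dashed walk is that of Lemma~\ref{lem:chain}. It stops at $(5,4)$, to the left of the rays in columns $7$ and $8$.}
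\label{fig:example}
\end{figure}

\begin{proposition}\label{prop:bijection}
The map $\ES$ is a bijection from $\ZZZ_{n,m}$ to itself.
\end{proposition}

\begin{proof}
A corner $(a',b)$ comes from two points $(a,b),(a',b')\in\widehat\RRR$ with $a<a'$ and $b>b'$. The points of $\widehat\RRR$ to the left of the board form a chain, so $a'\ge1$. Likewise $b\ge1$. Thus $\ES(\RRR)$ lies on the board, and it is a rook placement by (S2).

Since $\ZZZ_{n,m}$ is finite, it remains to prove injectivity. Suppose $\RRR\ne\RRR'$ and $\ES(\RRR)=\ES(\RRR')$. Choose $(i,j)$ in the symmetric difference of $\RRR$ and $\RRR'$ with $i+j$ maximal, say $(i,j)\in\RRR$. The point of $\widehat{\RRR'}$ in column $i$ is strictly south of $(i,j)$, since a point north of $(i,j)$ would lie in $\RRR'\setminus\RRR$. By (S2), its north arm ends where the north arm of $(i,j)$ in $\widehat\RRR$ ends, possibly at infinity. So a shadow line of $\widehat{\RRR'}$ passes vertically straight through $(i,j)$. By symmetry, one also passes horizontally straight through $(i,j)$. This is impossible, because the shadow lines are disjoint staircases.
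\end{proof}

The next lemma detects the size of $\RRR$ in its extended shadow set.

\begin{lemma}\label{lem:chain}
Let $\RRR\in\ZZZ_{n,m}$, and put $\DDD=\ES(\RRR)$ and $\ell=n+m-|\RRR|-|\DDD|$. For some $0\le t\le\ell$ there is a chain
\[
(0,0)=(i_0,j_0)\prec(i_1,j_1)\prec\dots\prec(i_t,j_t),\qquad (i_1,j_1),\dots,(i_t,j_t)\in\DDD,
\]
such that $\DDD$ has at least $\ell-t$ empty columns in $\{i_t+1,\dots,n\}$, or at least $\ell-t$ empty rows in $\{j_t+1,\dots,m\}$.
\end{lemma}

\begin{proof}
By (S3), the set $\widehat\RRR$ has exactly $\ell$ shadow lines. The origin is below $L_1$, because every point of $\widehat\RRR$ has a positive coordinate. Walk from the origin to a corner of $L_1$, then to a corner of $L_2$, and so on, always stepping strictly northeast, for as long as possible. Let $(i_t,j_t)$ be the last point reached. If $t=\ell$, we are done.

Otherwise $(i_t,j_t)$ is below $L_{t+1}$. Write this line as in~\eqref{eq:staircase}. We claim that $i_t<a_1$ or $j_t<b_s$. If $a_1\le i_t$, take the largest $u$ with $a_u\le i_t$. Then $j_t<b_u$, because $(i_t,j_t)$ is outside the shadow of $(a_u,b_u)$. Also $u=s$, because otherwise the walk could continue to $(a_{u+1},b_u)$. This proves the claim.

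If $i_t<a_1$, then by (S1) the vertical rays of $L_{t+1},\dots,L_\ell$ lie in $\ell-t$ distinct columns of $\{i_t+1,\dots,n\}$. By (S2) these columns contain no point of $\DDD$. The case $j_t<b_s$ is symmetric.
\end{proof}

\subsection{Initial monomials}

\begin{definition}\label{def:diagonal}
A \emph{diagonal order} is the lexicographic monomial order given by any ordering of the variables in which $x_{i,j}>x_{i',j'}$ whenever $i+j<i'+j'$.\footnote{This is the convention of the example and the proofs in~\cite{LZ}. The inequality printed in \cite[Def.~4.7]{LZ} is reversed. That is a misprint: for $n=m=r=2$ it would make $x_{1,1}$ standard instead of the shadow monomial $x_{2,2}$.}
\end{definition}

\begin{lemma}\label{lem:initial}
Fix a diagonal order. If $\RRR\in\ZZZ_{n,m}$ and $|\RRR|<r$, then $\es(\RRR)$ is the initial monomial of an element of $I_{n,m,r}$.
\end{lemma}

\begin{proof}
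Take $\DDD$, $\ell$, and the chain from Lemma~\ref{lem:chain}. By symmetry we may assume that the alternative about columns holds. Let $S$ consist of $i_1,\dots,i_t$ and the empty columns of $\DDD$ to the right of $i_t$. Then
\[
|S|+|\DDD|\ge\ell+|\DDD|=n+m-|\RRR|>n+m-r,
\]
so $f_{S,\DDD}\in I_{n,m,r}$ by Corollary~\ref{cor:orbit}.

Any monomial of $f_{S,\DDD}$ other than $\mmm(\DDD)$ arises by moving the rooks $(i_u,j_u)$, for $1\le u\le t$, to positions $(i'_u,j_u)$ with distinct $i'_u\in S$. Let $u$ be the first index with $i'_u\ne i_u$. Since $i_1<\dots<i_t$ are the smallest elements of $S$, we have $i'_u>i_u$, and $i'_v\ge i_u$ for $v>u$. Therefore $i'_v+j_v>i_u+j_u$ for all $v\ge u$. The order is lexicographic, so
\[
\prod_{v\ge u}x_{i'_v,j_v}<x_{i_u,j_u}\le\prod_{v\ge u}x_{i_v,j_v}.
\]
The remaining factors of the two monomials agree. Hence the initial monomial of $f_{S,\DDD}$ is $\mmm(\DDD)=\es(\RRR)$.
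\end{proof}

\subsection{The basis theorem}

\begin{theorem}[{Liu--Zhu \cite[Thm.~4.12]{LZ}}]\label{thm:basis}
We have $\gr\II(\UZ_{n,m,r})=I_{n,m,r}$. For every diagonal order, the monomials $\es(\RRR)$ with $\RRR\in\UZ_{n,m,r}$ are distinct and form the standard monomial basis of $\CC[\xxx_{n\times m}]/I_{n,m,r}$.
\end{theorem}

\begin{proof}
Every rook placement is a zero of $x_{i,j}^2-x_{i,j}$ and of any product of two distinct variables in one row or column. A placement with at least $r$ rooks occupies one of any $n-r+1$ columns and one of any $m-r+1$ rows. So it is also a zero of $\prod_{i\in A}(X_i-1)$ for $|A|=n-r+1$ and of $\prod_{j\in B}(Y_j-1)$ for $|B|=m-r+1$. Taking top-degree components gives $I_{n,m,r}\subseteq\gr\II(\UZ_{n,m,r})$.

A standard monomial of $I_{n,m,r}$ lies outside $I_{n,m}$. By Proposition~\ref{prop:bijection} it equals $\es(\RRR)$ for some $\RRR\in\ZZZ_{n,m}$, and by Lemma~\ref{lem:initial} we have $\RRR\in\UZ_{n,m,r}$. Together with~\eqref{eq:dimension}, this gives
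\[
|\UZ_{n,m,r}|=\dim R(\UZ_{n,m,r})\le\dim\CC[\xxx_{n\times m}]/I_{n,m,r}\le|\UZ_{n,m,r}|.
\]
Equality in the first inequality shows that the two ideals coincide. Equality in the second shows that the $\es(\RRR)$ with $\RRR\in\UZ_{n,m,r}$ are distinct and all standard.
\end{proof}

\begin{corollary}[{\cite[Cor.~4.15]{LZ}}]
We have
\[
\Hilb(R(\UZ_{n,m,r});q)=\sum_{\RRR\in\UZ_{n,m,r}}q^{\,n+m-r-\lis(\EX(\RRR))}.
\]
\end{corollary}

\begin{proof}
By (S3), $\deg\es(\RRR)=|\SSS(\EX(\RRR))|=n+m-r-\lis(\EX(\RRR))$.
\end{proof}

\section{Module structure}\label{sec:module}

The argument in this section uses nothing from Section~\ref{sec:basis}. By Theorem~\ref{thm:basis}, the quotient it describes is $R(\UZ_{n,m,r})$.

\begin{theorem}[{Liu--Zhu \cite[Thm.~5.4]{LZ}}]\label{thm:module}
We have
\[
\grFrob(\CC[\xxx_{n\times m}]/I_{n,m,r};q)=\sum_{d=0}^{\min\{n,m\}}q^d\,\Bigl\{\sum_{\mu\vdash d}(s_\mu h_{n-d})\otimes(s_\mu h_{m-d})\Bigr\}_{\lambda_1\le n+m-d-r}.
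\]
\end{theorem}

\begin{proof}
The degree $d$ piece $M$ of $\CC[\xxx_{n\times m}]/I_{n,m}$ is the permutation module on placements of $d$ rooks. It vanishes for $d>\min\{n,m\}$, so assume $d\le\min\{n,m\}$. Sort the placements by their sets of occupied columns and rows. This shows that $M$ is induced from $(\symm_d\times\symm_{n-d})\times(\symm_d\times\symm_{m-d})$ acting on the span of the placements in $[d]\times[d]$, which is $\CC[\symm_d]$. By (R2) and (R3),
\[
\Frob(M)=\sum_{\mu\vdash d}(s_\mu h_{n-d})\otimes(s_\mu h_{m-d}).
\]

Put $p=n+m-d-r$, and let $K\subseteq M$ be the image of the degree $d$ part of $I_{n,m,r}$. For any $\symm_n\times\symm_m$-module $W$, let $U(W)$ be the span of the vectors fixed by all permutations of some set of more than $p$ columns, or of some set of more than $p$ rows. This is a submodule of $W$, and $U$ commutes with direct sums.

We claim that $K=U(M)$. In a permutation module, the vectors fixed by a subgroup are spanned by its orbit sums. So Corollary~\ref{cor:orbit} and its counterpart for rows give $U(M)\subseteq K$. Conversely, $K$ is spanned by the elements
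\[
\mmm(\EEE)\prod_{j\in B}Y_j,\qquad \EEE\in\ZZZ_{n,m},\quad |B|=m-r+1,\quad|\EEE|=d-|B|,
\]
and by their counterparts with the $X_i$. Each $Y_j$ is $\symm_n$-invariant, so the displayed element is fixed by all permutations of the $n-|\EEE|=p+1$ empty columns of $\EEE$. The counterparts are treated symmetrically, which proves the claim.

For an irreducible $W=V^\lambda\otimes V^\nu$, fact (R1) shows that $U(W)=0$ if $\lambda_1,\nu_1\le p$, and that $U(W)=W$ otherwise. Therefore $\Frob(M/K)=\{\Frob(M)\}_{\lambda_1\le p}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof gives slightly more than was stated. Sections~\ref{sec:ideal} and~\ref{sec:basis} never divide, so Theorem~\ref{thm:basis} holds over every field. Also, the orbit sum attached to $\RRR$ in Lemma~\ref{lem:initial} can be chosen independently of $r$ and of the diagonal order. The sums with $|\RRR|<r$, together with the quadratic generators of $I_{n,m}$, form a Gr\"obner basis of $I_{n,m,r}$. One list of polynomials, indexed by rook placements, therefore serves for all $r$.

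Zhu~\cite{Zhu} computed the graded module structure for the locus of placements with \emph{exactly} $r$ rooks, and pointed out the lack of an explicit basis. Our argument does not settle that case.

\begin{problem}
Is there a similarly explicit permutation of $\ZZZ_{n,m}$ that carries the placements of size exactly $r$ to the standard monomials of their orbit harmonics ring?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CG} E.~Cator and P.~Groeneboom, \emph{Hammersley's process with sources and sinks}, Ann. Probab. \textbf{33} (2005), 879--903.

\bibitem{CLO} D.~Cox, J.~Little, and D.~O'Shea, \emph{Ideals, Varieties, and Algorithms}, 4th ed., Springer, 2015.

\bibitem{GP} A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem{HRS} J.~Haglund, B.~Rhoades, and M.~Shimozono, \emph{Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture}, Adv. Math. \textbf{329} (2018), 851--915.

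\bibitem{Kostant} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{LLR} Y.~Li, J.~Liu, and B.~Rhoades, \emph{Derangement permutation matrices and orbit harmonics}, arXiv:2607.28157.

\bibitem{Liu} J.~M. Liu, \emph{Viennot shadows and graded module structure in colored permutation groups}, arXiv:2401.07850.

\bibitem{LMRZ} J.~M. Liu, Y.~Ma, B.~Rhoades, and H.~Zhu, \emph{Involution matrix loci and orbit harmonics}, Math. Z. (2025).

\bibitem{LZ} J.~M. Liu and H.~Zhu, \emph{An extension of Viennot's shadow to rook placements via orbit harmonics}, arXiv:2510.23735.

\bibitem{OR} J.~Oh and B.~Rhoades, \emph{Zigzags, contingency tables, and quotient rings}, arXiv:2503.19694.

\bibitem{RR} V.~Reiner and B.~Rhoades, \emph{Harmonics and graded Ehrhart theory}, preprint, 2024.

\bibitem{Rhoades} B.~Rhoades, \emph{Increasing subsequences, matrix loci, and Viennot shadows}, Forum Math. Sigma \textbf{12} (2024); arXiv:2306.08718.

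\bibitem{Sagan} B.~E. Sagan, \emph{The Symmetric Group}, 2nd ed., Graduate Texts in Mathematics 203, Springer, 2001.

\bibitem{Viennot} G.~Viennot, \emph{Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted}, in Combinatoire et repr\'esentation du groupe sym\'etrique, Lecture Notes in Math. 579, Springer, 1977, 29--58.

\bibitem{Zhu} H.~Zhu, \emph{Rook placements and orbit harmonics}, arXiv:2510.25106.

\end{thebibliography}

\end{document}
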